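\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{natbib}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}[condition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{proposition}[condition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathds{1}}
\newcommand{\pto}{\overset{\PP}{\longrightarrow}}
\newcommand{\sto}{\overset{\mathcal{L}-s}{\longrightarrow}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Testing for simultaneous jumps in case of arbitrary observation times}
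\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a test for the absence of common jumps in a bivariate It\^o semimartingale which is consistent and has exact asymptotic level under the sole assumption on the sampling scheme that its mesh vanishes. The observation times may be asynchronous and endogenous, and they need not be stopping times. We also determine the price of endogeneity. No test can be valid for all stopping times, be exact under Poisson sampling, and have power against common jumps of size $n^{-1/2}$ under that scheme. Any two of these three properties are attained by the tests given here.
\end{abstract}

\noindent\textit{Keywords and Phrases:} Asynchronous observations; common jumps; endogenous sampling; high-frequency statistics; It\^o semimartingale; local power; stable convergence

\section{Introduction}

How much jump risk can be diversified depends on whether asset prices jump together or separately. The standard procedure for deciding this question from high-frequency data is due to \cite{JT09}, and it requires equidistant and synchronous observations. The monographs \cite{JP12} and \cite{AJ14} describe the surrounding theory.

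Prices, however, are recorded when trades occur. \cite{MV18} therefore extended the test for disjoint jumps to irregular and asynchronous data, using functionals in the spirit of \cite{HY05} and limit theory from \cite{BV15}. Their main result (Theorem 4.2; we use the numbering of the preprint of June 2016) provides a consistent test with asymptotic level $\alpha$. It assumes that the observation times are independent of the process. It also needs a moment bound on the mesh, laws of large numbers for the durations, convergence in law of the rescaled sampling pattern around the jumps, and consistency of a bootstrap for that pattern. A theory for endogenous times is named there as desirable, but is left open.

The later paper \cite{MV20} on the opposite null hypothesis also works with exogenous and asymptotically regular schemes. \cite{BW15} and \cite{K16} treat noisy data under structural conditions on the sampling. Without noise, the closest result for endogenous times and jumps that we know of is the central limit theorem of \cite{VZ17}. It concerns realized variance at exit times from a grid, for deterministic characteristics and finitely many jumps.

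This paper has three aims. First, we remove all the assumptions on the observation times listed above. Theorem \ref{thm:test} gives a consistent test with exact asymptotic level for arbitrary random times with vanishing mesh, for c\`adl\`ag volatility and jumps of any activity. The test depends on a time scale $h_n$. It is exact if the observations are dense relative to $h_n$, and its level stays at most $\alpha$ if they are not. Second, for exogenous times we give an exact test which needs neither this time scale nor any regularity of the scheme.

Third, we ask for the statement one would like best: a single test which is valid for all stopping times, exact, and sensitive to common jumps of the natural size $n^{-1/2}$. Theorem \ref{thm:imp} shows that there is no such test, even if the last two properties are required under Poisson sampling only. Each pair of the three properties is attained by one of our tests.

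Our statistics differ from the one in \cite{MV18}, but several ingredients are borrowed. Weighting by squared jumps and simulating the critical value go back to \cite{JT09}, the use of overlapping intervals to \cite{HY05} and \cite{MV18}, and thresholding to \cite{M09}. \cite{LTTC17} detect jumps on a fine scale and examine a second asset on a coarser one. Dividing a maximum by a slowly growing boundary is familiar from sequential and multiscale testing; see \cite{RS70} and \cite{DS01}. The point here is that such a maximum is bounded by a functional of the path which does not involve the observation times at all. A conflict between local power and validity under optional stopping appears for i.i.d.\ data in \cite{ZD26}. In our problem these two are compatible, and it is exactness that has to be given up.

Section \ref{sec:set} introduces the model and the statistics, and Section \ref{sec:clt} contains their limit theory. The tests are constructed in Section \ref{sec:test}. Section \ref{sec:power} deals with local power and the impossibility result. The proofs are collected in Section \ref{sec:proofs}.

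\section{Setting and test statistic}\label{sec:set}

Let $X=(X^{(1)},X^{(2)})^*$ be an It\^o semimartingale on $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ of the form
\begin{multline*}
X_t=X_0+\int_0^ta_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_E\delta(s,z)\one_{\{\|\delta(s,z)\|\le1\}}(\mu-\nu)(ds,dz)\\
+\int_0^t\!\!\int_E\delta(s,z)\one_{\{\|\delta(s,z)\|>1\}}\mu(ds,dz).
\end{multline*}
Here $W$ is a standard $d$-dimensional Brownian motion, $\mu$ is a Poisson random measure with compensator $\nu(ds,dz)=ds\otimes\lambda(dz)$, and $\delta$ is predictable. The matrix $\sigma_s$ has rows $\sigma^{(1)}_s,\sigma^{(2)}_s$, and $c^{(l)}_s=\|\sigma^{(l)}_s\|^2$ is the spot variance of $X^{(l)}$.

At stage $n$ we observe $X^{(l)}$ on a finite random set $\pi_n^{(l)}\subset[0,T]$ which contains $0$. Its elements are $\F$-measurable random variables, and nothing else is assumed about their relation to $X$. The mesh $|\pi_n|_T$ is the largest gap in the sets $\pi^{(l)}_n\cup\{T\}$, $l=1,2$. We call the scheme \emph{exogenous} if the probability space is a product, with $X$ and its components defined on one factor and $(\pi_n)_n$ on the other.

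\begin{condition}\label{cond:X}
The process $a$ is progressively measurable and locally bounded, and $\sigma$ is adapted and c\`adl\`ag. There are stopping times $R_k\uparrow\infty$ and deterministic functions $\gamma_k$ with $\int\gamma_k^2\,d\lambda<\infty$ such that $\|\delta(s,z)\|\wedge1\le\gamma_k(z)$ for $s\le R_k$. Furthermore, $|\pi_n|_T\pto0$.
\end{condition}

The part concerning $X$ is Assumption (H) of \cite{JP12}. The hypotheses are the sets
\begin{align*}
\Omega_T^{(j)}&=\big\{\Delta X^{(1)}_s\Delta X^{(2)}_s\ne0\text{ for some }s\le T\big\},\\
\Omega_T^{(0)}&=\big\{\Delta X^{(l)}_s\,c^{(3-l)}_{s-}c^{(3-l)}_s\ne0\text{ for some }s\le T\text{ and some }l\big\}\setminus\Omega_T^{(j)}.
\end{align*}
If the volatilities do not vanish, $\Omega^{(0)}_T$ contains the usual null hypothesis $\Omega_T^{(d)}$, on which both components jump but never together. Some non-degeneracy of this kind is needed for a continuous limit law, in \cite{MV18} as well.

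Let $\tau^{(l)}_-(s)$ be the last point of $\pi_n^{(l)}$ not after $s$, and $\tau^{(l)}_+(s)$ the first one not before $s$. If there is no such point we take $0$ and $\max\pi_n^{(l)}$, respectively. For an interval $\I=(\I_-,\I_+]$ we write $\Delta_\I X=X_{\I_+}-X_{\I_-}$. If $\I$ is an observation interval of $X^{(l)}$, that is, its endpoints are neighbours in $\pi_n^{(l)}$, then
\[
\J=\J(\I)=\big(\tau^{(3-l)}_-(\I_-),\tau_+^{(3-l)}(\I_+)\big]
\]
is the union of the observation intervals of the other component which overlap $\I$. We only use intervals with $\I_+\le\max\pi_n^{(3-l)}$, so that $\I\subset\J$. By $\I_n^{(l)}(s)$ we denote the observation interval of $X^{(l)}$ containing $s$, and we set $\J_n^{(l)}(s)=\J(\I_n^{(l)}(s))$.

Fix $\beta>0$ and $\varpi\in(0,1/2)$, and let $\B_n^{(l)}$ be the set of observation intervals of $X^{(l)}$ with $|\Delta_\I X^{(l)}|>\beta|\I|^\varpi$. For each of them we measure the simultaneous movement of the other component. With
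\[
\psi_h(u)=\sqrt{h+u}\,\log(e+u/h)
\]
and a time scale $h_n>0$, we do this in two ways:
\begin{align*}
Z^{\rm a}_\I&=\max\bigg\{\frac{|X^{(3-l)}_{s'}-X^{(3-l)}_s|}{\psi_{h_n}(s'-s)}:\ s,s'\in\pi_n^{(3-l)},\ s\le\I_-,\ s'\ge\I_+\bigg\},\\
Z^{\rm e}_\I&=\frac{|\Delta_\J X^{(3-l)}|}{\sqrt{|\J|}}.
\end{align*}
The first is designed for arbitrary schemes and the second for exogenous ones. Our test statistics are
\[
V_n^{\rm a}=\sum_{l=1,2}\sum_{\I\in\B_n^{(l)}}\big(\Delta_\I X^{(l)}\big)^2(Z^{\rm a}_\I)^2,\qquad
V_n^{\rm e}=\sum_{l=1,2}\sum_{\I\in\B_n^{(l)}}\big(\Delta_\I X^{(l)}\big)^2(Z^{\rm e}_\I)^2 .
\]
We omit the superscript in statements which apply to both.

\begin{condition}\label{cond:h}
The $h_n$ are positive random variables with $|\pi_n|_T(\log h_n)^2\pto0$. There are a deterministic sequence $r_n\to0$ and a random variable $\zeta\in(0,\infty)$ with $h_n/r_n\pto\zeta$.
\end{condition}

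This condition concerns a tuning parameter, and it is not used for $V_n^{\rm e}$. It admits data-driven choices. For instance, $h_n$ may be $T$ divided by the number of observations, provided that this number divided by $n$ has a positive finite limit in probability and $|\pi_n|_T(\log n)^2\pto0$.

\begin{theorem}\label{thm:cons}
Under Conditions \ref{cond:X} and \ref{cond:h}, both $V^{\rm a}_n$ and $V_n^{\rm e}$ tend to infinity in probability on $\Omega_T^{(j)}$.
\end{theorem}

We will therefore reject the null hypothesis for large values of $V_n$.

\section{Central limit theorem}\label{sec:clt}

If observations were available at all times, $Z_\I^{\rm a}$ would be replaced by
\[
G_n^{(l)}(t)=\sup_{0\le s<t\le s'\le T}\frac{|X^{(l)}_{s'}-X^{(l)}_s|}{\psi_{h_n}(s'-s)},
\]
and $V_n^{\rm a}$ by
\[
\overline V_n=\sum_{l=1,2}\sum_{t\le T}\big(\Delta X^{(l)}_t\big)^2G_n^{(3-l)}(t)^2 .
\]
Whatever the observation times are, $Z_\I^{\rm a}\le G_n^{(3-l)}(t)$ for all $t\in\I$. The next condition makes the two sides asymptotically equal at the jump times.

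\begin{condition}\label{cond:fine}
For every jump time $S\le T$ of $X$ and every $L>0$, the maximal length of an observation interval of either component which meets $[S-Lh_n,S+Lh_n]$ is $o_\PP(h_n)$.
\end{condition}

It holds in particular if $|\pi_n|_T/h_n\pto0$, which can be arranged for every scheme by the choice of $h_n$.

For a two-sided standard Brownian motion $B$ and $x,y\ge0$ we set
\[
\Lambda(x,y;B)=\sup_{u,v\ge0}\frac{|\sqrt y\,B_v-\sqrt x\,B_{-u}|}{\psi_1(u+v)} .
\]
On an extension $(\widetilde\Omega,\widetilde\F,\widetilde\PP)$ of the probability space we attach to each jump time $t$ such a Brownian motion $B^t$ and a standard normal variable $N_t$. All of them are independent of each other and of $\F$. The symbol $\sto$ denotes $\F$-stable convergence in law.

\begin{theorem}\label{thm:clt}
Let Conditions \ref{cond:X} and \ref{cond:h} hold. On the complement of $\Omega_T^{(j)}$ we have:
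\begin{enumerate}
\item[(a)] $V_n^{\rm a}\le\overline V_n+o_\PP(1)$, and
\[
\overline V_n\sto D_T=\sum_{l=1,2}\sum_{t\le T}\big(\Delta X_t^{(l)}\big)^2\Lambda\big(c^{(3-l)}_{t-},c^{(3-l)}_t;B^t\big)^2 .
\]
\item[(b)] Under Condition \ref{cond:fine}, $V_n^{\rm a}\sto D_T$.
\item[(c)] If the scheme is exogenous and $c^{(3-l)}$ is continuous at the jump times of $X^{(l)}$ for $l=1,2$, then
\[
V_n^{\rm e}\sto\sum_{l=1,2}\sum_{t\le T}\big(\Delta X_t^{(l)}\big)^2c_t^{(3-l)}N_t^2 .
\]
\end{enumerate}
\end{theorem}

None of the limits depends on the sampling scheme. The one in (c) is the jump part of the limit found by \cite{JT09} for equidistant data. The continuity assumption in (c) will not be needed for the test.

\begin{example}\label{ex:exit}
Suppose that $X^{(l)}$ is recorded whenever it has moved by at least $n^{-1/2}$ since its last observation, and that $c^{(1)},c^{(2)}$ are positive. Then neither component is constant on any interval. Its oscillation over intervals of a given length is thus bounded away from zero, and the mesh tends to zero almost surely. Parts (a) and (b) apply. They continue to apply if observations are deleted afterwards by any rule which keeps the mesh vanishing, even one that looks at the entire path.
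\end{example}

\begin{example}\label{ex:poisson}
By \emph{Poisson sampling} we mean the exogenous scheme generated by two independent Poisson processes with intensities $n\lambda_1$ and $n\lambda_2$. Here $|\pi_n|_T=O_\PP(\log n/n)$, and $n|\J_n^{(l)}(S)|=O_\PP(1)$ at each jump time $S$. Condition \ref{cond:fine} holds for every deterministic $h_n\to0$ with $nh_n\to\infty$, however slowly. Indeed, the window around $S$ is covered by a bounded number of intervals of length $\varepsilon h_n$, and each of them misses $\pi_n^{(l)}$ with probability $\exp(-\lambda_l\varepsilon nh_n)\to0$.
\end{example}

\section{Testing for disjoint jumps}\label{sec:test}

To simulate the limits we need the spot variances on both sides of a jump. Realized variance along the full grid is unsuitable if the times may anticipate, so we use a coarser step $b_n$. For an observation interval $\I$ of $X^{(l)}$ let
\[
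s_m^\pm=\tau_\pm^{(3-l)}(\I_\pm\pm mb_n),\qquad
\hat c_\pm(\I)=\frac1{k_nb_n}\sum_{m=1}^{k_n}\Big(X^{(3-l)}_{s_m^\pm}-X^{(3-l)}_{s^\pm_{m-1}}\Big)^2 .
\]
For each $\I\in\B_n^{(l)}$, $l=1,2$, we draw a two-sided Brownian motion $B^\I$, a standard normal variable $N_\I$ and a uniform variable $U_\I$ on $[0,1]$, all independent of each other and of $\F$. With $\kappa_\I=(\I_-+U_\I|\I|-\J_-)/|\J|$ we put
\begin{equation}\label{eq:boot}
Z_\I^{{\rm a}*}=\Lambda\big(\hat c_-(\I),\hat c_+(\I);B^\I\big),\qquad
Z_\I^{{\rm e}*}=\big(\kappa_\I\hat c_-(\I)+(1-\kappa_\I)\hat c_+(\I)\big)^{1/2}|N_\I| .
\end{equation}
Replacing $Z_\I$ by $Z_\I^*$ in $V_n$ gives a simulated statistic $V_n^*$. Let $\widehat\Gamma_n$ be the empirical distribution function of $M_n$ conditionally independent copies of $V^*_n$, and for $\alpha\in(0,1)$ set
\[
Q_n=\inf\{x:\widehat\Gamma_n(x)\ge1-\alpha\},\qquad\mathcal C_n=\{V_n>Q_n\}.
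\]
This defines two critical regions, $\mathcal C_n^{\rm a}$ and $\mathcal C_n^{\rm e}$.

\begin{condition}\label{cond:test}
Conditions \ref{cond:X} and \ref{cond:h} hold. The deterministic sequences $b_n,k_n,M_n$ satisfy $k_n\to\infty$, $M_n\to\infty$, $k_nb_n\to0$ and $|\pi_n|_T/b_n\pto0$.
\end{condition}

Such sequences exist whenever the mesh vanishes in probability. The same requirement on a bandwidth is part of Condition 4.1 in \cite{MV18}.

\begin{theorem}\label{thm:test}
Let Condition \ref{cond:test} hold, and let $F\subset\Omega_T^{(0)}$ be an event with $\PP(F)>0$.
\begin{enumerate}
\item[(a)] For arbitrary observation times, $\limsup_n\widetilde\PP(\mathcal C_n^{\rm a}\mid F)\le\alpha$.
\item[(b)] Under Condition \ref{cond:fine}, $\widetilde\PP(\mathcal C_n^{\rm a}\mid F)\to\alpha$. In particular, this holds for arbitrary observation times if $h_n=b_n$.
\item[(c)] For every exogenous scheme, $\widetilde\PP(\mathcal C_n^{\rm e}\mid F)\to\alpha$.
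\item[(d)] For arbitrary observation times both tests are consistent: $\widetilde\PP(\mathcal C_n\mid\Omega_T^{(j)})\to1$ if $\PP(\Omega_T^{(j)})>0$.
\end{enumerate}
\end{theorem}

The choice $h_n=b_n$ satisfies Conditions \ref{cond:h} and \ref{cond:fine} automatically. Parts (b) and (d) thus give both conclusions of Theorem 4.2 in \cite{MV18} with no assumption on the scheme beyond its vanishing mesh. In (c) the statistic itself need not converge in law, since the position of a volatility jump within $\J$ may have no limit distribution.

\section{Local power}\label{sec:power}

Level and consistency do not reveal what a large $h_n$ costs. To see this, let $S$ be a random time and let $F$ be an event, disjoint from $\Omega_T^{(j)}$, on which $S\le T$ and $\Delta X_S^{(1)}\neq0$. We add a small common jump of deterministic size $\epsilon_n$ and observe
\begin{equation}\label{eq:local}
X^n=\big(X^{(1)},\,X^{(2)}+\epsilon_n\one_{[S,\infty)}\big)^*
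\end{equation}
instead of $X$. Put $\rho_n^{\rm a}=\psi_{h_n}(|\J_n^{(1)}(S)|)$ and $\rho_n^{\rm e}=|\J_n^{(1)}(S)|^{1/2}$.

\begin{theorem}\label{thm:power}
Let Condition \ref{cond:test} hold, let $\epsilon_n^2=O(k_nb_n)$, and apply the tests to \eqref{eq:local}. Then
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\widetilde\PP\big(F\cap\{|\epsilon_n|\ge C\rho_n\}\setminus\mathcal C_n\big)=0 .
\]
This holds for $\mathcal C_n^{\rm a}$ under arbitrary schemes and for $\mathcal C_n^{\rm e}$ under exogenous schemes.
\end{theorem}

If $h_n$ has the order of the local spacing $|\J_n^{(1)}(S)|$, then so has $(\rho_n^{\rm a})^2$. Validity for arbitrary times therefore costs nothing in the rate. Exactness, on the other hand, was obtained only for larger $h_n$. We now show that this loss is unavoidable.

It suffices to do so in the simplest model. Let $X^{(l)}=W^{(l)}+N^{(l)}$, $l=1,2$, with independent standard Brownian motions $W^{(l)}$ and standard Poisson processes $N^{(l)}$. The $\sigma$-algebra $\F_0$ carries the Poisson sampling times of Example \ref{ex:poisson} and an independent sequence of uniform variables. Let $S$ be the first jump time of $N^{(1)}$, and let $F$ be the event that each component jumps exactly once in $[0,T]$. A test $\varphi_n$ is any measurable function of the observation times and the observed values which takes values in $[0,1]$. It may depend on $n$ and on the model. Consider three properties:
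\begin{enumerate}
\item[(A)] \emph{Validity.} $\limsup_n\E[\varphi_n\mid F]\le\alpha$ whenever $X$ is observed at stopping times with $|\pi_n|_T=O_\PP(\log n/n)$.
\item[(B)] \emph{Exactness.} $\E[\varphi_n\mid F]\to\alpha$ if $X$ is observed under Poisson sampling.
\item[(C)] \emph{Local power.} For some $c$, $\limsup_n\E[\varphi_n\mid F]>\alpha$ if $X^n$ with $\epsilon_n=cn^{-1/2}$ is observed under Poisson sampling.
\end{enumerate}

\begin{theorem}\label{thm:imp}
Let $X^n$ be observed under Poisson sampling.
\begin{enumerate}
\item[(a)] If $(\varphi_n)$ satisfies (A) and (B), its power tends to $\alpha$ for every $\epsilon_n=O(n^{-1/2})$. Hence no test satisfies (A), (B) and (C).
\item[(b)] If $\epsilon_n=o(n^{-1/2})$, the difference between the power and the size of any test tends to zero.
\end{enumerate}
\end{theorem}

Each pair of properties can be attained. With $b_n=n^{-1/2}$ and $k_n=\lceil n^{1/4}\vee n^{1/2}\epsilon_n^2\rceil$, where $\epsilon_n\to0$, Theorems \ref{thm:test} and \ref{thm:power} and Example \ref{ex:poisson} give the following.
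\begin{center}
\begin{tabular}{lcc}
\hline
Test & Properties & Power tends to one if\\
\hline
$\mathcal C_n^{\rm a}$ with $h_n=1/n$ & (A), (C) & $n\epsilon_n^2\to\infty$\\
$\mathcal C_n^{\rm a}$ with $h_n\to0$, $nh_n\to\infty$ & (A), (B) & $\epsilon_n^2/h_n\to\infty$\\
$\mathcal C_n^{\rm e}$ & (B), (C) & $n\epsilon_n^2\to\infty$\\
\hline
\end{tabular}
\end{center}
The choice $h_n=|\epsilon_n|n^{-1/2}$ in the second row shows that a valid and exact test can detect any given sequence with $n\epsilon_n^2\to\infty$. So the boundary in Theorem \ref{thm:imp}(a) is sharp. The test of \cite{MV18} has property (B), and it must therefore violate (A) or (C).

These optimality statements concern rates under Poisson sampling. We make no claim about optimal constants, finite samples or noisy observations.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

By localization (Section 4.4.1 in \cite{JP12}) we may assume that $a$ and $\sigma$ are bounded and that $\|\delta(s,z)\|\le\gamma(z)$ for a bounded function $\gamma$ with $\int\gamma^2d\lambda<\infty$. The observation times are left unchanged in this step. Then $X$ is the sum of $X_0$, a Lipschitz drift, $\int\sigma\,dW$ and the compensated integral of $\delta$. We let $X$ and $W$ be constant on $(-\infty,0]$. Generic constants are denoted by $K$, and $\osc(Y;A)=\sup_{s,t\in A}\|Y_t-Y_s\|$. Doob's inequality gives
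\begin{equation}\label{eq:doob}
\E\big[\osc(X;[R,R+u])^2\,\big|\,\F_R\big]\le Ku
\end{equation}
for bounded stopping times $R$ and $0\le u\le2T$.

Theorems \ref{thm:clt}(c) and \ref{thm:test}(c) need only be proved for deterministic schemes. Indeed, every subsequence has a further one along which the assumed convergence of the mesh holds almost surely. We may then condition on the scheme and use dominated convergence.

By an \emph{atom} we mean an atom $(t,z)$ of $\mu$ with $t\le T$ and $\gamma(z)>0$. Every jump of $X$ in $[0,T]$ occurs at an atom and has size at most $\gamma(z)$. For an integer $q$ we call an atom \emph{large} if $\gamma(z)>1/q$, and \emph{small} otherwise. The times of the large atoms are $0<S_1<\dots<S_P<T$, and
\[
e_q=\int_{\{\gamma\le1/q\}}\gamma^2\,d\lambda\to0\qquad(q\to\infty).
\]
Let $(\G_t^q)$ be the filtration obtained by adding the restriction of $\mu$ to $\{\gamma>1/q\}$ to $\F_0$. In this filtration $W$ is still a Brownian motion, the restriction of $\mu$ to $\{\gamma\le1/q\}$ is still a Poisson measure, and stochastic integrals with respect to them are unchanged (Proposition 2.1.10 in \cite{JP12}). In particular, $W$ is independent of $(S_p)$.

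We call an array $\xi_{n,q}$ \emph{negligible} on an event $A$ if
\[
\lim_{q\to\infty}\limsup_{n\to\infty}\widetilde\PP\big(A\cap\{|\xi_{n,q}|>\varepsilon\}\big)=0\quad\text{for all }\varepsilon>0.
\]

The first lemma says that an increment above the threshold always contains a jump of comparable size. It holds for all intervals simultaneously, which is why the dependence between $\pi_n$ and $X$ plays no role.

\begin{lemma}\label{lem:path}
There are a constant $K$ and an almost surely positive random variable $\ell$ with the following property. For $l=1,2$ and every interval $\I\subset[0,T]$ with $|\I|\le\ell$ and $|\Delta_\I X^{(l)}|>\beta|\I|^\varpi$,
\[
|\Delta_\I X^{(l)}|\le K\max_{t\in\I}|\Delta X_t^{(l)}| .
\]
\end{lemma}

\begin{proof}
Fix $\varpi'\in(\varpi,1/2)$ and an integer $L$ with $L(1-2\varpi')\ge2$. For $m\ge1$ put $u=2^{-m}$ and $v=u^{\varpi'}$, so that $u\le v^2$. Decompose $X^{(l)}$ into three parts: the sum of its jumps at atoms with $\gamma(z)>v$; a martingale $M$ consisting of the Brownian part and the other, compensated jumps; and a drift. The density of the drift is bounded by $K+\int_{\{\gamma>v\}}\gamma\,d\lambda\le K/v$.

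Consider the $O(2^m)$ blocks $[ju,(j+2)u]$ which meet $[0,T]$. On each block the drift varies by at most $Kv$, and $\langle M\rangle$ grows by at most $Kv^2$. Bernstein's inequality for martingales (see \cite{DZ01}) states that a martingale which starts at zero, has jumps bounded by $v$ and has predictable variation bounded by $y$ leaves $(-x,x)$ with probability at most $2\exp(-x^2/(2y+2vx/3))$. So $M$ oscillates by more than $2m^2v$ on a given block with probability at most $2\exp(-m^2/K)$.

The number of atoms with $\gamma(z)>v$ in a block is Poisson with mean at most $Ku/v^2$. It is therefore at least $L$ with probability at most $Ku^2$.

By the Borel--Cantelli lemma, almost surely neither event occurs in any block once $m$ is large. An interval with $u/2<|\I|\le u$ lies in one block. For large $m$ we obtain
\[
|\Delta_\I X^{(l)}|\le(K+2m^2)v+L\max_{t\in\I}|\Delta X^{(l)}_t|\le\tfrac\beta2|\I|^\varpi+L\max_{t\in\I}|\Delta X^{(l)}_t| .
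\]
The claim follows with the constant $2L$.
\end{proof}

We say that a process $H=H^-+H^+$ is \emph{controlled by} a constant $\eta$ if both parts are nonnegative and measurable, $H^-$ is predictable with $\E[H^-(t)]\le\eta$ for $t\le T$, and $\E[H^+(R)\mid\F_R]\le\eta$ for all stopping times $R\le T$.

\begin{lemma}\label{lem:palm}
If $H$ is controlled by $\eta$ and $f\ge0$, then
\[
\E\Big[\sum_{\text{atoms }(t,z)}f(z)H(t)\Big]\le2\eta T\int f\,d\lambda .
\]
\end{lemma}

\begin{proof}
For $H^-$ this is the compensation formula. For $H^+$ enumerate the atoms as $(R_i,z_i)$, with stopping times $R_i$ and $\F_{R_i}$-measurable marks $z_i$, and condition the $i$-th summand on $\F_{R_i}$.
\end{proof}

Call $\I\in\B_n^{(l)}$ \emph{main} if it contains some $S_p$ with $\Delta X^{(l)}_{S_p}\ne0$, and \emph{residual} otherwise. Since the paths are c\`adl\`ag and the mesh vanishes, the following holds for fixed $q$ with probability tending to one. The main intervals in $\B_n^{(l)}$ are exactly the $\I_n^{(l)}(S_p)$ with $\Delta X_{S_p}^{(l)}\ne0$, and these are distinct. Moreover, their increments converge to the corresponding jumps.

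\begin{lemma}\label{lem:tail}
(i) On the complement of $\Omega_T^{(j)}$ the following terms are negligible: the contribution of the small atoms to $\overline V_n$, that of the residual intervals to $V_n^{\rm a}$ and, for deterministic schemes, that of the residual intervals to $V_n^{\rm e}$.

(ii) Under Condition \ref{cond:test}, the sum of $(\Delta_\I X^{(l)})^2(\hat c_-(\I)+\hat c_+(\I))$ over all residual intervals is negligible on $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $|\pi_n|_T\le\ell$. By Lemma \ref{lem:path}, each residual $\I\in\B_n^{(l)}$ contains the time $t$ of a small atom with $\Delta X_t^{(l)}\neq0$ and $|\Delta_\I X^{(l)}|\le K\gamma(z)$. In case (i) we then have $\Delta X_t^{(3-l)}=0$. Each atom belongs to at most one interval of each component.

It therefore suffices to bound the second factor of each summand by $H_n(t)$, where $H_n$ is controlled by a constant not depending on $n$ or $q$. Lemma \ref{lem:palm} with $f=\gamma^2\one_{\{\gamma\le1/q\}}$ then gives a majorant with expectation at most $Ke_q$. The processes $H^-_n$ below are predictable, since they are either suprema of countably many left-continuous adapted processes or left-continuous and adapted themselves.

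\emph{The statistics $\overline V_n$ and $V_n^{\rm a}$.} For integers $j\ge0$ let $H_{n,j}=H_{n,j}^-+H_{n,j}^+$ with
\[
H^-_{n,j}(t)=\sup_{0\le s<t}\frac{\|X_{t-}-X_s\|^2}{\psi_{r_n}((t-s)\vee2^jr_n)^2},\qquad
H^+_{n,j}(t)=\sup_{t<s\le T}\frac{\|X_s-X_t\|^2}{\psi_{r_n}((s-t)\vee2^jr_n)^2}.
\]
Split the range of $|t-s|$ at the points $2^ir_n$, $i>j$, and apply \eqref{eq:doob}. This shows that $H_{n,j}$ is controlled by
\begin{equation}\label{eq:dyadic}
K\sum_{i\ge j}\frac{2^{i+1}r_n}{\psi_{r_n}(2^ir_n)^2}\le\frac K{j+1}.
\end{equation}
We have $\psi_r(u\vee r)\le2\psi_r(u)$. Differentiating $\log\psi_h(u)$ with respect to $\log h$ also gives
\begin{equation}\label{eq:psi}
\psi_h(u)\le\max(h/h',h'/h)\,\psi_{h'}(u).
\end{equation}
The event $\{1/C\le h_n/r_n\le C\}$ has probability close to one for large $C$ and $n$. On this event,
\begin{equation}\label{eq:Gbound}
G_n^{(3-l)}(t)^2\le8C^2H_{n,0}(t)\qquad\text{whenever }\Delta X_t^{(3-l)}=0 .
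\end{equation}
As $Z^{\rm a}_\I\le G_n^{(3-l)}(t)$, this settles both statistics.

\emph{The statistic $V_n^{\rm e}$.} With $\J=\J_n^{(l)}(t)$, which is a deterministic function of $t$, take
\begin{equation}\label{eq:He}
H_n^-(t)=\frac{2\|X_{t-}-X_{\J_-}\|^2}{|\J|},\qquad H_n^+(t)=\frac{2\|X_{\J_+}-X_t\|^2}{|\J|},
\end{equation}
and zero where $\J$ is not defined. By \eqref{eq:doob} their sum is controlled by a constant which does not depend on the scheme.

\emph{The variance estimators.} If $|\pi_n|_T\le b_n$ and $t\in\I$, then $\hat c_\pm(\I)\le H_n^\pm(t)$ for
\begin{align*}
H_n^-(t)&=\frac1{k_nb_n}\sum_{m=1}^{k_n}\osc\big(X;[t-(m+2)b_n,t-(m-1)b_n)\big)^2,\\
H_n^+(t)&=\frac1{k_nb_n}\sum_{m=1}^{k_n}\osc\big(X;[t+(m-1)b_n,t+(m+2)b_n]\big)^2 .
\end{align*}
Again \eqref{eq:doob} gives the required control.
\end{proof}

\subsection{Proof of the consistency result}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
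Let $S$ be the time of a common jump, $\I=\I_n^{(1)}(S)$ and $\J=\J(\I)$. With probability tending to one we have $\I\in\B_n^{(1)}$, and
\[
(\Delta_\I X^{(1)})^2(\Delta_\J X^{(2)})^2\pto(\Delta X_S^{(1)})^2(\Delta X_S^{(2)})^2>0 .
\]
The statistics $V_n^{\rm a}$ and $V_n^{\rm e}$ are at least this product divided by $\psi_{h_n}(|\J|)^2$ and $|\J|$, respectively. Both denominators tend to zero, because $|\J|\le3|\pi_n|_T$ and Condition \ref{cond:h} holds.
\end{proof}

\subsection{Proof of the central limit theorem}

We fix $q$ and work on an event on which $P$ is constant. The first step is to replace $X$ near $S_p$ by a Brownian motion.

\begin{lemma}\label{lem:lin}
For $S=S_p$ put
\[
Y_t=X_t-X_{S-}-\Delta X_S\one_{\{t\ge S\}}-\big(\sigma_{S-}\one_{\{t<S\}}+\sigma_S\one_{\{t\ge S\}}\big)(W_t-W_S).
\]
Let $u_n>0$ be $\G_0^q$-measurable and let $j_n\ge1$ be integers with $j_nu_n\pto0$. Then
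\[
\frac1{j_nu_n}\sum_{m=1-j_n}^{j_n}\osc\big(Y;[S+(m-1)u_n,S+mu_n]\big)^2\pto0 .
\]
In particular, $u_n^{-1/2}\sup_{|t-S|\le Lu_n}\|Y_t\|\pto0$ for each fixed $L$.
\end{lemma}

\begin{proof}
Let $q'\ge q$ and $v_n=j_nu_n$. Outside a $\G_0^{q'}$-measurable event of vanishing probability, the interval $[S-v_n,S+v_n]$ lies in $(0,T)$ and contains no other atom with $\gamma(z)>1/q'$. The increments of $Y$ on this interval are then sums of increments of four processes:
\begin{enumerate}
\item[1.] a drift whose density is bounded by a constant $K_{q'}$;
\item[2.] the compensated jumps with $\gamma(z)\le1/q'$;
\item[3.] $\int(\sigma_s-\sigma_{S-v_n})dW_s$ before $S$ and $\int(\sigma_s-\sigma_S)dW_s$ after $S$;
\item[4.] $(\sigma_{S-v_n}-\sigma_{S-})W$ before $S$.
\end{enumerate}
The variables $\omega_n=\osc(\sigma;[S-v_n,S))+\osc(\sigma;[S,S+v_n])$ are bounded and tend to zero in probability. We apply Doob's inequality in the filtration $(\G_t^{q'})$, conditionally on $\G_0^{q'}$. The first three processes contribute at most $K^2_{q'}Ku_n$, $Ke_{q'}$ and $K\E[\omega_n^2\mid\G_0^{q'}]$ in conditional mean. The fourth contributes $\omega_n^2O_\PP(1)$. Let $n\to\infty$ and then $q'\to\infty$. The last assertion follows by taking $j_n=\lceil L\rceil$, since $Y_S=0$.
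\end{proof}

For tight sequences of random elements of a Polish space we write $\xi_n\approx\xi_n'$ if
\[
\widetilde\E\big[f(\Xi,\xi_n)-f(\Xi,\xi_n')\big]\to0
\]
for every $\F$-measurable random vector $\Xi$ and every bounded continuous $f$, the expectation being restricted to the event under consideration. If $\xi_n'$ does not depend on $n$, this is stable convergence. The relation is preserved by continuous maps of $(\Xi,\xi_n)$ and by $o_\PP(1)$ perturbations. By tightness and the Stone--Weierstrass theorem, it suffices to verify it for functions $f$ of product form.

For a deterministic scheme and fixed $l_1,\dots,l_P\in\{1,2\}$, let $\I=\I_n^{(l_p)}(S_p)$, $\J=\J(\I)$ and
\[
\theta_{n,p}=\Big(\frac{\I_--\J_-}{|\J|},\frac{|\I|}{|\J|}\Big)\in[0,1]^2,\qquad U_{n,p}=\frac{S_p-\I_-}{|\I|}.
\]
These are defined with probability tending to one, and we set them to zero otherwise. Omitting the index $p$ means taking the vector over all $p$.

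\begin{lemma}\label{lem:mix}
(i) Let $u_{n,p}>0$ and the uniformly bounded vectors $\chi_n$ be functions of $(S_p)$, with $u_{n,p}\pto0$. Put $W^{n,p}_v=u_{n,p}^{-1/2}(W_{S_p+u_{n,p}v}-W_{S_p})$ for $v\in\R$. Then, for the locally uniform topology,
\[
(\chi_n,(W^{n,p})_p)\approx(\chi_n,(\widetilde W^p)_p),
\]
where the $\widetilde W^p$ are independent two-sided Brownian motions, independent of $\F$.

(ii) For deterministic schemes, $(\theta_n,U_n)\approx(\theta_n,U)$, where the $U_p$ are independent uniform variables on $[0,1]$, independent of $\F$.
\end{lemma}

\begin{proof}
The argument follows Section 4.3.1 of \cite{JP12}.

(i) Consider $\E[\xi f_1(\chi_n)f_2((W^{n,p})_p)]$, where $\xi$ is bounded and $f_2$ depends only on the paths on some interval $[-L,L]$. We may replace $\xi$ by its conditional expectation given $W$ and $(S_p)$. Let $\mathcal H_\varepsilon$ be generated by $(S_p)$ and by the increments of $W$ outside the $\varepsilon$-neighbourhoods of the $S_p$. As $\varepsilon\downarrow0$ these $\sigma$-algebras increase to the one generated by $W$ and $(S_p)$. By $L^1$-approximation we may therefore take $\xi$ to be $\mathcal H_\varepsilon$-measurable.

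With probability tending to one, the intervals $[S_p-Lu_{n,p},S_p+Lu_{n,p}]$ are disjoint, lie in $(0,T)$ and are contained in the $\varepsilon$-neighbourhoods. On this event, and given $\mathcal H_\varepsilon$, the $W^{n,p}$ are independent Brownian motions on $[-L,L]$. This proves (i).

(ii) The vector $(S_p)$ has a Lebesgue density. So for bounded $\xi$ there is a function $y\in L^1([0,T]^P)$ with
\[
\E[\xi f_1(\theta_n)f_2(U_n)]=\int y(s)f_1(\theta_n(s))f_2(U_n(s))\,ds .
\]
On a product of observation intervals, $\theta_n$ is constant and $U_n$ is uniform under Lebesgue measure. If $y$ were constant on each such product, we could replace $f_2(U_n)$ by $\int f_2$. Functions of this kind approximate $y$ in $L^1$ as the mesh vanishes.
\end{proof}

Up to a null set, the complement of $\Omega_T^{(j)}$ is a countable union of events on which $P$, the set $\mathcal P=\{p:\Delta X_{S_p}\neq0\}$ and the indices $l_p$ of the jumping components are all constant. We work on one such event. For $p\in\mathcal P$ we write
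\[
w_p=\big(\Delta X_{S_p}^{(l_p)}\big)^2,\quad c_{p-}=c^{(3-l_p)}_{S_p-},\quad c_{p+}=c_{S_p}^{(3-l_p)},\quad\I_{n,p}=\I_n^{(l_p)}(S_p).
\]
Let $Z^{\rm a}_{n,p}=G_n^{(3-l_p)}(S_p)$ and $Z^{\rm e}_{n,p}=Z^{\rm e}_{\I_{n,p}}$. Let $Z^\circ_{n,p}$ be defined as in \eqref{eq:boot} for the interval $\I_{n,p}$, but with $c_{p\pm}$ in place of $\hat c_\pm$ and with auxiliary variables which are independent over $p$.

\begin{proposition}\label{prop:main}
(i) We have $Z_n^{\rm a}\approx Z_n^{{\rm a}\circ}$. Under Condition \ref{cond:fine}, also $Z^{\rm a}_{\I_{n,p}}-Z^{\rm a}_{n,p}\pto0$.

(ii) For deterministic schemes, $(\theta_n,Z_n^{\rm e})\approx(\theta_n,Z_n^{{\rm e}\circ})$.
\end{proposition}

\begin{proof}
Write $\sigma_{p\pm}$ for the rows of $\sigma$ which correspond to $c_{p\pm}$.

(i) Let $L=2^j$, and let $Z_{n,p}(L)$ be the supremum defining $Z^{\rm a}_{n,p}$, restricted to $s,s'\in[S_p-Lr_n,S_p+Lr_n]$. All omitted windows are longer than $Lr_n$. On $\{1/C\le h_n/r_n\le C\}$ we therefore get from \eqref{eq:psi} that
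\[
0\le Z^{\rm a}_{n,p}-Z_{n,p}(L)\le C\big(2H_{n,j}(S_p)\big)^{1/2}.
\]
By \eqref{eq:dyadic} and Lemma \ref{lem:palm} with $f=\one_{\{\gamma>1/q\}}$, the right-hand side tends to zero in probability as $j\to\infty$, uniformly in $n$.

Now take $u_{n,p}=r_n$. The identity $\psi_{h_n}(r_nu)=\sqrt{r_n}\,\psi_{h_n/r_n}(u)$, together with \eqref{eq:psi} and Lemma \ref{lem:lin}, yields
\begin{equation}\label{eq:ZL}
Z_{n,p}(L)=\sup_{0\le u,v\le L}\frac{|\sigma_{p+}W^{n,p}_v-\sigma_{p-}W^{n,p}_{-u}|}{\psi_\zeta(u+v)}+o_\PP(1).
\end{equation}
By Lemma \ref{lem:mix}(i) we may replace $W^{n,p}$ by $\widetilde W^p$, and then let $L\to\infty$. By Brownian scaling and $\psi_\zeta(\zeta u)=\sqrt\zeta\,\psi_1(u)$, the limits are conditionally independent given $\F$, with the laws of $\Lambda(c_{p-},c_{p+};B)$.

For the second claim let $\I=\I_{n,p}$. Replace each pair $(s,s')$ occurring in $Z_{n,p}(L)$ by $\tau_-^{(3-l_p)}(s\wedge\I_-)$ and $\tau_+^{(3-l_p)}(s'\vee\I_+)$. The new pair is admissible in $Z_\I^{\rm a}$. Under Condition \ref{cond:fine} it differs from the old one by $o_\PP(r_n)$, uniformly in $(s,s')$. By Lemma \ref{lem:lin} and the tightness of $W^{n,p}$, the ratio changes by $o_\PP(1)$, again uniformly. Hence
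\[
Z_{n,p}(L)-o_\PP(1)\le Z_\I^{\rm a}\le Z^{\rm a}_{n,p},
\]
and we let $L\to\infty$.

(ii) Take $u_{n,p}=|\J(\I_{n,p})|$, and let $\kappa_{n,p}=\theta_{n,p,1}+U_{n,p}\theta_{n,p,2}$ be the relative position of $S_p$ in $\J(\I_{n,p})$. Lemma \ref{lem:lin} gives
\[
Z_{n,p}^{\rm e}=\big|\sigma_{p+}W^{n,p}_{1-\kappa_{n,p}}-\sigma_{p-}W^{n,p}_{-\kappa_{n,p}}\big|+o_\PP(1).
\]
Apply Lemma \ref{lem:mix}(i) with $\chi_n=(\theta_n,U_n)$. With $\widetilde W^p$ in place of $W^{n,p}$, the terms inside the absolute values are, given $\F$, independent centred normal variables with variances $\kappa_{n,p}c_{p-}+(1-\kappa_{n,p})c_{p+}$. After integrating them out, we replace $U_n$ by $U$ using Lemma \ref{lem:mix}(ii).
\end{proof}

Put $D_{n,q}=\sum_{p\in\mathcal P}w_pZ_{n,p}^2$. The $Z_{n,p}$ are tight and $Z^{\rm a}_{\I_{n,p}}\le Z^{\rm a}_{n,p}$. Lemma \ref{lem:tail}(i) and Proposition \ref{prop:main} thus show that, on the complement of $\Omega_T^{(j)}$,
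\begin{equation}\label{eq:approx}
V_n\le D_{n,q}+\xi_{n,q}
\end{equation}
with a negligible array $\xi_{n,q}$. This holds for $V_n^{\rm a}$ in general. It holds with equality for $V_n^{\rm a}$ under Condition \ref{cond:fine}, and with equality for $V_n^{\rm e}$ under deterministic schemes.

The dyadic estimate \eqref{eq:dyadic} applied to Brownian motion shows that $\Lambda_0=\sup_{u\in\R}|B_u|/\psi_1(|u|)$ has a finite second moment. Moreover,
\begin{equation}\label{eq:lip}
|\Lambda(x,y;B)-\Lambda(x',y';B)|\le\big(|\sqrt x-\sqrt{x'}|+|\sqrt y-\sqrt{y'}|\big)\Lambda_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Lemma \ref{lem:tail}(i), $\overline V_n-D^{\rm a}_{n,q}$ is nonnegative and negligible. With \eqref{eq:approx} this gives the inequality in (a).

For fixed $q$, Proposition \ref{prop:main} shows that $D_{n,q}$ converges stably to the contribution of the large atoms to the asserted limit. In case (c) this uses $c_{p-}=c_{p+}$. By \eqref{eq:lip}, the contribution of the small atoms to that limit has $\F$-conditional mean at most $K\sum_{\text{small atoms}}\gamma(z)^2$, which tends to zero as $q\to\infty$. All three convergences follow.
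\end{proof}

\subsection{Proof for the testing procedure}

\begin{lemma}\label{lem:vol}
Under Condition \ref{cond:test}, for $S=S_p$ and $l=1,2$,
\[
\hat c_-\big(\I_n^{(l)}(S)\big)\pto c_{S-}^{(3-l)},\qquad\hat c_+\big(\I_n^{(l)}(S)\big)\pto c_S^{(3-l)}.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$. With probability tending to one, $s_m^+$ lies in $A_m=[S+mb_n,S+(m+\varepsilon)b_n]$ for all $m\le k_n$. We use Minkowski's inequality and Lemma \ref{lem:lin} with $u_n=b_n$ and $j_n=k_n+1$. They show that $\hat c_+^{1/2}$ differs from
\[
\Big(\frac1{k_nb_n}\sum_{m=1}^{k_n}\big(\sigma_S^{(3-l)}(W_{S+mb_n}-W_{S+(m-1)b_n})\big)^2\Big)^{1/2}
\]
by at most
\[
o_\PP(1)+K\Big(\frac1{k_nb_n}\sum_{m=0}^{k_n}\osc(W;A_m)^2\Big)^{1/2}.
\]
Since $W$ is independent of $S$, the former expression converges to $\|\sigma_S^{(3-l)}\|$ by the law of large numbers, and the last term has second moment at most $K\varepsilon$. Let $\varepsilon\to0$. The proof for $\hat c_-$ is the same, with $s_m^-\in[S-(m+\varepsilon)b_n,S-mb_n)$.
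\end{proof}

\begin{lemma}\label{lem:atom}
If $y>0$, the law of $\Lambda(x,y;B)$ has no atoms.
\end{lemma}

\begin{proof}
By the law of the iterated logarithm at infinity, the supremum is attained. It is almost surely not attained at $v=0$, because $B_v/v$ is unbounded in both directions as $v\downarrow0$, while $\psi_1$ is locally Lipschitz.

Write $B_v=(v\wedge1)B_1+B_v^\circ$ for $v\ge0$, and condition on $B^\circ$ and $(B_{-u})_{u\ge0}$, which are independent of $B_1$. Then $\Lambda$ is a convex function of $B_1$. At almost every point it has a nonzero subgradient $\pm\sqrt y\,(v\wedge1)/\psi_1(u+v)$, where $(u,v)$ is a maximizer. So it is not constant on any interval, and each of its level sets has at most two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $D^\circ_{n,q}=\sum_{p\in\mathcal P}w_p(Z^\circ_{n,p})^2$, and let $\Gamma_{n,q}$ be its distribution function given $\F$.

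\emph{Step 1.} We derive a modulus of continuity for $\Gamma_{n,q}$. On $\Omega_T^{(0)}$ choose one jump with $wc_-c_+>0$, in the notation above. Let $A_q\uparrow\Omega_T^{(0)}$ be the event that its atom is large. Adding independent summands does not increase a concentration function. Hence, on $A_q$,
\begin{equation}\label{eq:modulus}
\sup_x\big(\Gamma_{n,q}(x+\varepsilon)-\Gamma_{n,q}(x)\big)\le\varrho(\varepsilon),
\end{equation}
where the random function $\varrho$ does not depend on $n$ or $q$ and $\varrho(\varepsilon)\to0$ as $\varepsilon\to0$. For the first test this follows from Lemma \ref{lem:atom}. For the second we may take $\varrho(\varepsilon)=(\varepsilon/(w\min(c_-,c_+)))^{1/2}$.

\emph{Step 2.} We show that $\sup_x|\widehat\Gamma_n(x)-\Gamma_{n,q}(x)|$ is negligible on $\Omega_T^{(0)}$. By \eqref{eq:boot} and \eqref{eq:lip},
\begin{equation}\label{eq:bootmean}
\widetilde\E[(Z_\I^*)^2\mid\F]\le K\big(\hat c_-(\I)+\hat c_+(\I)\big).
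\end{equation}
Construct $V_n^*$ and $D^\circ_{n,q}$ from the same auxiliary variables on the main intervals. Then $\widetilde\E[|V_n^*-D^\circ_{n,q}|\mid\F]$ is negligible: the main intervals are handled by Lemma \ref{lem:vol} and \eqref{eq:lip}, and the residual ones by Lemma \ref{lem:tail}(ii) and \eqref{eq:bootmean}. On $A_q$, for every $\varepsilon>0$,
\[
\sup_x\big|\widetilde\PP(V_n^*\le x\mid\F)-\Gamma_{n,q}(x)\big|\le\varrho(\varepsilon)+\varepsilon^{-1}\,\widetilde\E\big[|V_n^*-D^\circ_{n,q}|\,\big|\,\F\big].
\]
Finally, by the Dvoretzky--Kiefer--Wolfowitz inequality, the uniform distance between $\widehat\Gamma_n$ and $\widetilde\PP(V_n^*\le\cdot\mid\F)$ is $O_{\widetilde\PP}(M_n^{-1/2})$.

\emph{Step 3.} We show that, for fixed $q$, $\Gamma_{n,q}(D_{n,q})$ converges stably on $A_q$ to a uniform variable independent of $\F$. We can write $\Gamma_{n,q}(x)=\Gamma(x;w,c,\theta_n)$ for a deterministic function $\Gamma$, where $\theta_n$ is absent for the first test. The law in question depends weakly continuously on its parameters, and it has no atoms if $w_pc_{p-}c_{p+}>0$ for some $p$. So $\Gamma$ is jointly continuous on this open set of parameters.

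On $A_q$ the fixed random vector $(w,c)$ lies in a compact subset of that set with probability arbitrarily close to one. Proposition \ref{prop:main} therefore gives
\[
\Gamma_{n,q}(D_{n,q})\approx\Gamma_{n,q}(D^\circ_{n,q}).
\]
The right-hand side is exactly uniform given $\F$.

\emph{Step 4.} We have $\mathcal C_n=\{\widehat\Gamma_n(V_n-)\ge1-\alpha\}$. By \eqref{eq:approx}, \eqref{eq:modulus} and Step 2, $\widehat\Gamma_n(V_n-)$ is at most $\Gamma_{n,q}(D_{n,q})$ plus a term which is negligible on $\Omega_T^{(0)}$. In cases (b) and (c) the difference of the two is negligible. Parts (a), (b) and (c) now follow from Step 3, letting $n\to\infty$ and then $q\to\infty$.

\emph{Step 5.} At least $\alpha M_n$ of the simulated values are not smaller than $Q_n$. So $\alpha Q_n$ is at most their mean, and \eqref{eq:bootmean} gives
\begin{equation}\label{eq:Q}
\widetilde\E[Q_n\mid\F]\le\frac K\alpha\sum_{l=1,2}\sum_{\I\in\B_n^{(l)}}\big(\Delta_\I X^{(l)}\big)^2\big(\hat c_-(\I)+\hat c_+(\I)\big).
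\end{equation}
By Lemmas \ref{lem:tail}(ii) and \ref{lem:vol} the right-hand side is $O_\PP(1)$ on all of $\Omega$. Part (d) follows from Theorem \ref{thm:cons}.
\end{proof}

\subsection{Proof of the results on local power}

\begin{proof}[Proof of Theorem \ref{thm:power}]
The critical value computed from $X^n$ is still bounded in probability. To see this, compare the right-hand side of \eqref{eq:Q} for $X^n$ with the one for $X$.

For $l=1$, the set $\B_n^{(1)}$ and the weights $(\Delta_\I X^{(1)})^2$ are unchanged, and the sum of these weights is $O_\PP(1)$ by Lemma \ref{lem:path}. Each $\hat c_\pm$ is replaced by at most $2\hat c_\pm+2\epsilon_n^2/(k_nb_n)$. For $l=2$ only the summand belonging to $\I_n^{(2)}(S)$ can change, and it is $o_\PP(1)$ on $F$ by Lemma \ref{lem:vol}.

On $F$, the interval $\I=\I_n^{(1)}(S)$ belongs to $\B_n^{(1)}$ with probability tending to one. With $\J=\J(\I)$ we then have
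\[
V_n^{1/2}\ge|\Delta_\I X^{(1)}|\,\frac{|\epsilon_n|-|\Delta_\J X^{(2)}|}{\rho_n}.
\]
The first factor converges to $|\Delta X^{(1)}_S|>0$. Furthermore, $|\Delta_\J X^{(2)}|/\rho_n=O_\PP(1)$ on $F$. This follows from Lemma \ref{lem:palm} with $f=\one_{\{\gamma>1/q\}}$, applied to \eqref{eq:Gbound} for the first test, and applied to \eqref{eq:He}, conditionally on the scheme, for the second. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imp}]
Write $\E_F$ for the expectation given $F$. Let $R$ be the last observation time of $X^{(2)}$ before $S$ under Poisson sampling, and put
\[
\ell_n=n(S-R),\qquad\xi_n=\sqrt n\,\big(W^{(2)}_S-W^{(2)}_R\big),\qquad x_n=\sqrt n\,\epsilon_n .
\]
Given $F$, the law of $\ell_n$ converges to an exponential law. Given $F$ and $\ell_n$, the variable $\xi_n$ is $\mathcal N(0,\ell_n)$-distributed. It is then independent of $\F_0$, of $N^{(1)}$, $N^{(2)}$ and $W^{(1)}$, of $W^{(2)}$ on $[0,R]$, and of the increments of $W^{(2)}$ after $S$.

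\emph{Step 1.} Fix $L>0$. We modify the observation times of $X^{(2)}$ in the window $[S,S+L/n]$ in two ways. Scheme $0$ deletes all of them. Scheme $1$ replaces them by an independent Poisson configuration of intensity $n\lambda_2$, conditioned to be non-empty. Its positions relative to $S$ are generated from the uniform variables in $\F_0$.

In both schemes the data depend on the path of $W^{(2)}-W_R^{(2)}$ over $[R,S]$ only through $\xi_n$. Let $g_n^i(x,\ell)$ be the expectation of $\varphi_n$ under scheme $i$, given $F$ and $\ell_n=\ell$, when $\xi_n$ is replaced by the number $x$. The corresponding function for Poisson sampling is
\[
g_n=pg_n^0+(1-p)g_n^1,\qquad p=e^{-\lambda_2L},
\]
and it does not depend on $L$. Observing $X^n$ instead of $X$ has the same effect on the data as adding $x_n$ to $\xi_n$. Under Poisson sampling the size of the test is thus $\E_F[g_n(\xi_n,\ell_n)]$, and its power is $\E_F[g_n(\xi_n+x_n,\ell_n)]$.

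The total variation distance between $\mathcal N(0,\ell)$ and $\mathcal N(x,\ell)$ is at most $|x|/\sqrt\ell$. So size and power differ by at most $\E_F[1\wedge(|x_n|/\sqrt{\ell_n})]$, which proves (b).

\emph{Step 2.} Define a third scheme as follows. At time $S$, follow scheme $0$ if $g_n^0(\xi_n,\ell_n)\ge g_n^1(\xi_n,\ell_n)$, and scheme $1$ otherwise. The decision is $\F_S$-measurable, so the resulting observation times are stopping times. Their mesh is $O_\PP(\log n/n)$. The size of the test under this scheme is $\E_F[\max(g_n^0,g_n^1)(\xi_n,\ell_n)]$. Properties (A) and (B) imply
\[
\limsup_n\E_F\big[(\max(g_n^0,g_n^1)-g_n)(\xi_n,\ell_n)\big]\le0 .
\]
Since $\max(g_n^0,g_n^1)-g_n\ge\min(p,1-p)|g_n^0-g_n^1|$, the function $d_n=|g_n-g_n^0|$ satisfies $\E_F[d_n(\xi_n,\ell_n)]\to0$.

The likelihood ratio of $\mathcal N(x,\ell)$ with respect to $\mathcal N(0,\ell)$ has second moment $e^{x^2/\ell}$. By the Cauchy--Schwarz inequality and $d_n\le1$, we get for each $\eta>0$
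\[
\E_F[d_n(\xi_n+x_n,\ell_n)]\le\PP(\ell_n<\eta\mid F)+e^{x_n^2/(2\eta)}\,\E_F[d_n(\xi_n,\ell_n)]^{1/2}.
\]
As $x_n$ is bounded, the left-hand side tends to zero as well.

\emph{Step 3.} Under scheme $0$ the component $X^{(2)}$ is not observed in $(R,S+L/n]$. The data therefore depend on $\xi_n$ and on the increments of $W^{(2)}$ in the window only through the sum of $\xi_n$ and an independent $\mathcal N(0,L)$ variable. Hence
\[
|g_n^0(x+x_n,\ell)-g_n^0(x,\ell)|\le|x_n|/\sqrt L .
\]
Together with Step 2 this gives
\[
\limsup_n\big|\E_F[g_n(\xi_n+x_n,\ell_n)]-\E_F[g_n(\xi_n,\ell_n)]\big|\le\sup_n|x_n|/\sqrt L .
\]
The left-hand side does not depend on $L$, so it is zero. The size tends to $\alpha$ by (B), and part (a) follows.
\end{proof}

\end{document}
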